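\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OL}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wD}{\widehat{\Delta}}
\newcommand{\wG}{\widehat{\Gamma}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{df}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{A short computation of the adelic closure of triangle groups}
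\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari determined the closure of the triangle group $\Delta_n$ in $\SL_2(\widehat{\OL})$, where $\OL=\Z[2\cos(2\pi/n)]$, and used it to settle questions of McMullen about cusps. We give a shorter proof, based on the fact that $\Delta_n$ is generated up to sign by two elementary matrices, one of whose entries generates $\OL$. A single argument at $2$ covers every $n$. At odd primes, one induction replaces the separate treatments of independence and of ramification. We also correct the index by a factor of two when $n$ is twice an odd prime power.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main results of Calegari's paper~\cite{Cal}. Let $n\ge3$, and put
$$\zeta=e^{2\pi i/n},\qquad \mu=2+\zeta+\zeta^{-1},\qquad \OL=\Z[\mu].$$
Thus $\OL$ is the ring of integers of $K=\Q(\zeta+\zeta^{-1})$. Write $x(s)=\smat1s01$ and $y(s)=\smat10s1$. The triangle group $\Delta=\Delta_n\subset\SL_2(\OL)$ is generated by
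$$T=x(\mu),\qquad U=-y(-1),\qquad R=UT=\mat{-1}{-\mu}{1}{\mu-1}.$$
The eigenvalues of $R$ are $\zeta^{\pm1}$. To keep track of signs, we also use the group
$$\Delta^+=\langle x(\mu),y(1)\rangle,$$
which satisfies $\Delta=\pm\Delta^+$ (Lemma~\ref{signs}). Let $\wD$ and $\wD^+$ be the closures of these groups in $\wG=\SL_2(\widehat{\OL})$. For a rational prime $p$, put $\OL_p=\OL\otimes\Z_p$, and let $\wD_p$ and $\wD^+_p$ be the closures in $\wG_p=\SL_2(\OL_p)$. McMullen~\cite{CM} observed that $\wD$ is open in $\wG$, and Calegari computed it. The first half of the answer is \cite[Thm~1.1]{Cal}, with a sign corrected (see Remark~\ref{corrections}).

\begin{theorem}\label{odd}
We have $\wD=\prod_p\wD_p$ and $\wD^+=\prod_p\wD^+_p$. If $p$ is odd, then $\wD_p=\wD_p^+=\wG_p$, except in the two cases below, in each of which $\OL$ has only one prime $\p$ above $p$.
\begin{enumerate}
\item If $n=2p^k$ with $k\ge1$, then $\OL/\p=\F_p$. The group $\wD_p^+$ is the full preimage of $\langle y(1)\rangle\subset\SL_2(\F_p)$, of index $p^2-1$, and $\wD_p=\pm\wD_p^+$ has index $(p^2-1)/2$.
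\item If $p=3$ and $n=5\cdot3^k$ with $k\ge0$, then $\OL/\p=\F_9$. The group $\wD_3=\wD_3^+$ is the full preimage of a subgroup $A_5\subset\PSL_2(\F_9)$, of index $6$.
\end{enumerate}
\end{theorem}

The following notation lets us state the other half for all $n$ at once.

\begin{df}\label{defB}
For $r\ge1$, let $B_r$ be the group of elements of $\wG_2$ of the form
$$I+2^r\mat{\alpha}{\mu b}{c}{\beta},\qquad \alpha,\beta,b,c\in\OL_2.$$
Let $\ell\colon B_1\to\OL/2$ be the surjective homomorphism given by $\alpha+b+c \bmod 2$.
\end{df}

If $n$ is not a power of $2$, then $\mu$ is a unit in $\OL_2$, and $B_r$ is the principal congruence subgroup of level $2^r$. Otherwise $B_r$ has index two in that subgroup, and it is the closure of the group called $\Gamma^0(2^r,\p)$ in~\cite{Cal}. Put $n'=n/\gcd(n,2)$. The next statement combines \cite[Thms~1.3 and~5.2]{Cal}. The dihedral quotient was found by McMullen~\cite[Thm~1.1]{CM}, and we reprove it along the way.

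\begin{theorem}\label{two}
For every $n\ge3$ we have $\wD_2=\wD_2^+$, and:
\begin{enumerate}
\item $\wD_2\cap B_1=\ell^{-1}(\F_2)$. In particular, this group contains $B_2$. Its image in $B_1/B_2\simeq(\OL/2)^3$ has index $|\OL/2|/2$, and the only diagonal classes in that image are those of $\pm I$.
\item The quotient $\wD_2/(\wD_2\cap B_1)$ is dihedral of order $2n'$.
\end{enumerate}
\end{theorem}

Multiplying the local indices gives the index formula (compare \cite[Thm~1.6]{Cal}).

\begin{theorem}\label{index}
We have
$$[\wG:\wD]=\epsilon_n\cdot\frac{|\SL_2(\OL/2)|}{2n'}\cdot\frac{|\OL/2|}{2},\qquad
\epsilon_n=\begin{cases}2& n=2^k,\\ 6& n=5\cdot3^k,\\ (p^2-1)/2& n=2p^k,\ p\text{ an odd prime},\\ 1&\text{otherwise.}\end{cases}$$
\end{theorem}

These results were motivated by two functions $\kappa$ and $\delta$ which McMullen~\cite{CM} attached to the cusps of $\Delta$; we recall them in Section~\ref{cusps}. Such a function is called \emph{congruence} if it factors through reduction to $\PP^1(\OL/N)$ for some $N\ge1$. We include a short deduction of the following application, which is \cite[Thm~1.4]{Cal}. Its positive cases, and the negative case $n=12$, are due to McMullen.

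\begin{theorem}\label{cuspthm}
The function $\kappa$ fails to be congruence exactly when $n\equiv2\bmod4$ and $n/2$ is not a prime power. On the orbit of $\infty$, the function $\delta$ fails to be congruence exactly when $4\mid n$ and $n$ is not a power of $2$. On the set of all cusps, $\delta$ is congruence exactly when $n$ is odd or twice a prime power.
\end{theorem}

\begin{remark}[Comparison with earlier work]
At $2$, the proof in~\cite{Cal} starts from McMullen's theorem, diagonalizes $R$, and builds words with prescribed valuations from sums of roots of unity. A second computation treats $n=2^k$. We work instead in a filtration adapted to $\mu$, where conjugating $T^{2^r}$ and $U^{2^r}$ gives the required elements for all $n$. Away from $2$, the proof in~\cite{Cal} uses the lemmas of Goursat and Ribet and the automorphisms of $\SL_2(\F_q)$, followed by different lifting arguments for unramified primes, for ramified primes, and for $n=p^k$. We replace these by Lemma~\ref{key} and the Chinese remainder theorem. Like~\cite{Cal}, we use Dickson's classical theorem on two elementary matrices over a finite field, and the normal subgroups of $\SL_2(\F_q)$.

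Several ideas are borrowed. The upper bound at $2$ via normal generators, the use of commutators to pass between levels, and the argument of Lemma~\ref{exceptional} come from~\cite{Cal}. Section~\ref{cusps} follows the strategy of~\cite{CM,Cal}. Separating primes by taking powers of a unipotent element is a classical device. Lang and Lang use it in \cite[Lemma~4.1]{LL}, in the course of computing the congruence quotients of the Hecke group with $n=5$. Pinning down lifts of elementary matrices by their relations, as in Lemma~\ref{key}, is familiar from work on deformation rings of special linear groups~\cite{Dor,EM}.
\end{remark}

\begin{remark}[Two corrections]\label{corrections}
We refer throughout to the arXiv version of~\cite{Cal}. For $n=2p^k$ with $p$ odd, the group of index $p^2-1$ described there is $\wD_p^+$. It cannot be $\wD_p$, because $U$ has order $2p$ modulo $\p$. For example, $\Delta_6=\Gamma^0(3)$ has index $4$ in $\SL_2(\Z)$. The indices for $n=6,10,14$ are therefore $4,144,3456$, half of the values tabulated there.

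Secondly, in \cite[Thm~5.2]{Cal} the upper right entry should be written as $b\mu$, as in Definition~\ref{defB}, rather than as $b(\zeta+\zeta^{-1})$. Otherwise the group described omits $T^2$. This change does not affect the index.
\end{remark}

\section{Some preliminaries}

We shall twice use successive approximation in the following form. Let $P_1\supset P_2\supset\cdots$ be open normal subgroups of a profinite group $P_1$, with trivial intersection. If $H$ is a closed subgroup and $H\cap P_r$ maps onto $P_r/P_{r+1}$ for every $r\ge r_0$, then $H\supset P_{r_0}$.

\subsection{Roots of unity}
Put $\theta=\mu^2-3\mu+1=\zeta^{-2}(\zeta^5-1)/(\zeta-1)$.

\begin{lemma}\label{roots}
Let $p$ be any prime.
\begin{enumerate}
\item The element $\mu$ is a unit in $\OL_p$ unless $n=2p^k$. In that case $(\mu)$ is the only prime above $p$, and $\OL/\mu=\F_p$.
\item The element $\theta$ is a unit in $\OL_3$ unless $n=5\cdot3^k$. In that case $(3,\theta)$ is the only prime above $3$, and its residue field is $\F_9$.
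\item A prime of $\OL$ with residue field $\F_3$ is the only prime above $3$.
\item A root of unity $\xi$ with $\xi\equiv1\bmod2$ is equal to $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo any prime above $p$, the order of $\zeta$ is the prime-to-$p$ part $m$ of $n$. Thus $\mu=(1+\zeta)(1+\zeta^{-1})$ lies in such a prime exactly when $-\zeta$ has $p$-power order. Then $p$ is totally ramified and $\mu$ has norm $p$, which gives (1). Likewise, $\theta$ lies in a given prime above $3$ exactly when $m=5$. Since $\OL/(3,\theta)$ is a quotient of $\F_3[t]/(t^2+1)=\F_9$, we get (2).

The residue degree of $p$ and the number of primes above it are the order and the index of $\langle p\rangle$ in $(\Z/m)^\times/\pm1$. If $3\equiv\pm1\bmod m$, then $m\mid4$ and this whole group is trivial, which gives (3). Finally, if $\xi\ne-1$, then all conjugates of the algebraic integer $(\xi-1)/2$ have absolute value less than $1$, so it is zero.
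\end{proof}

\subsection{Powers of $R$}
Let $(a_j,c_j)$ be the first column of $R^j$. The relation $R+R^{-1}=(\zeta+\zeta^{-1})I$ gives $R^j=c_jR-c_{j-1}I$, together with
\begin{equation}\label{powers}
c_j=\zeta^{1-j}\,\frac{\zeta^{2j}-1}{\zeta^2-1},\qquad
a_j=-c_j-c_{j-1}=-\zeta^{1-j}\,\frac{\zeta^{2j-1}-1}{\zeta-1},\qquad
\tr(R^jT)=-2a_{j+1}.
\end{equation}
It also gives
\begin{equation}\label{five}
R^5=I+\theta R^2(R-I),\qquad \tr(R^2T)=2\theta.
\end{equation}

\begin{lemma}\label{signs}
We have $\Delta=\pm\Delta^+$, and $\Delta=\Delta^+$ if $n\not\equiv2\bmod4$.
\end{lemma}

\begin{proof}
If $n$ is even, then $R^{n/2}=-I$. If $n$ is odd, then $R^{(n-1)/2}T$ has trace zero by~\eqref{powers}, so its square is $-I$. Hence $-I\in\Delta$, which is the first claim. If $n\not\equiv2\bmod4$, then $-\zeta$ has even order, so $-I$ is a power of $-R\in\Delta^+$.
\end{proof}

\subsection{The adjoint representation}
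Let $M^0(\F)$ denote the space of trace zero $2\times2$ matrices over a field $\F$, with basis $e=\smat0100$, $f=\smat0010$, $h=\smat100{-1}$.

\begin{lemma}\label{adjoint}
Let $\F$ be a residue field of $\OL$ of odd characteristic $p$, and let $W\subset M^0(\F)$ be a non-zero additive subgroup stable under conjugation by $\Delta^+$. If $\mu\ne0$ in $\F$, or if $e\in W$, then $W=M^0(\F)$.
\end{lemma}

\begin{proof}
The group $S=\{s: se\in W\}$ is non-zero. Indeed, if $\mu\ne0$, then the $p$-group $\langle T\rangle$ fixes a non-zero element of $W$, and its fixed space in $M^0(\F)$ is $\F e$. Now
$$y(\pm1)\,e\,y(\mp1)=e\mp h-f,\qquad ThT^{-1}=h-2\mu e.$$
So $s\in S$ implies $sh,sf\in W$ and $\mu s\in S$. As $\F=\F_p[\mu]$, we get $S=\F$ and $W=M^0(\F)$.
\end{proof}

\section{The $2$-adic image}

The idea is to compute the closed normal subgroup $H$ of $\wD_2$ generated by $T^2$ and $U^2$. The quotient by $H$ is then generated by two involutions. Let $\M$ be the set of matrices
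$$X=\mat{\mu a}{\mu b}{c}{\mu d},\qquad a,b,c,d\in\OL_2.$$
It is closed under sums, products and adjugates, and $T^{\pm1},-U^{\pm1}\in I+\M$. Therefore
$$P_r=\wG_2\cap(I+2^r\M),\qquad r\ge1,$$
is an open subgroup of $B_r$ normalized by $\wD_2$, and $H\subset P_1$.

We have $B_1=\pm P_1$. Indeed, $\OL_2/\mu$ is $0$ or $\F_2$ by Lemma~\ref{roots}(1). In Definition~\ref{defB} with $r=1$, the determinant forces $\alpha\equiv\beta\bmod2$, and negating the matrix replaces $\alpha$ by $-1-\alpha$.

The equation $\det(I+2^rX)=1$ reads $(1+2^r\mu a)d=2^rbc-a$. So $a,b,c$ may be chosen freely, and $d\equiv a\bmod2$. Sending $I+2^rX$ to $(a,b,c)$ thus gives an isomorphism
$$P_r/P_{r+1}\simeq V:=(\OL/2)^3.$$
The elements $T^{2^r}$ and $U^{2^r}$ map to $(0,1,0)$ and $(0,0,1)$. Conjugation acts on $v=(a,b,c)$ by
\begin{equation}\label{action}
T\cdot v=v+(c,\mu c,0),\qquad U\cdot v=v+(b,0,\mu b).
\end{equation}
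On $P_1/P_2$, the map $\ell$ becomes the linear form $\ell(a,b,c)=\mu a+b+c$, which is invariant under~\eqref{action}. Put $W=\{v\in V:\ell(v)\in\F_2\}$.

\begin{lemma}\label{normal}
We have $H=\{g\in P_1:\ell(g)\in\F_2\}$.
\end{lemma}

\begin{proof}
Let $W_r\subset V$ be the image of $H\cap P_r$. By successive approximation, it is enough to show that $W_1=W$ and that $W_r=V$ for $r\ge2$. Since $\ell$ is invariant and $\ell(T^2)=\ell(U^2)=1$, we have $W_1\subset W$.

We next show that $W\subset W_r$ for every $r\ge1$. The group $W_r$ contains $(0,1,0)$ and $(0,0,1)$, and is stable under~\eqref{action}. By induction on $j$, it contains
$$(s,\mu s,0)\quad\text{and}\quad(s,0,\mu s)$$
for $s=\mu^j$ and every $j\ge0$, and hence for every $s\in\OL/2=\F_2[\mu]$. All these vectors lie in $W$. Take any element of $W$. Its third coordinate lies in $\F_2+\mu(\OL/2)$, so we can clear it using $(0,0,1)$ and some $(s,0,\mu s)$. We can then clear the first coordinate using some $(s,\mu s,0)$. What remains is a vector $(0,b,0)\in W$. It has $b\in\F_2$, so it lies in $W_r$.

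Finally, let $g=I+2^rX\in H\cap P_r$ have class $(a,b,c)$. As $U^2=I-2f$ with $f\in\M$, we have
$$U^2gU^{-2}g^{-1}\equiv I+2^{r+1}(Xf-fX)=I+2^{r+1}\mat{\mu b}{0}{\mu(d-a)}{-\mu b}\mod 2^{r+2}\M.$$
Hence $(b,0,0)\in W_{r+1}$. Every $b$ occurs, because $(0,b,b)\in W\subset W_r$. So $\ell(W_{r+1})$ contains $\F_2+\mu(\OL/2)=\OL/2$. Since also $W_{r+1}\supset W\supset\ker\ell$, we conclude that $W_{r+1}=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Since $B_1=\pm P_1$ and $\ell(-I)=1$, Lemma~\ref{normal} shows that $\pm H$ is the subgroup $\ell^{-1}(\F_2)$ of $B_1$. In the finite group $\wD_2/H$, the generators $T$ and $U$ are involutions. So each element is a power of $R$, or is conjugate to $T$ or to $U$. Neither $T$ nor $U$ lies in $B_1$. If $R^j\in B_1$, then its eigenvalue $\zeta^j$ is $1$ modulo $2$, so $R^j=\pm I$ by Lemma~\ref{roots}(4). Therefore $\wD_2\cap B_1=\pm H$, which is (1).

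The quotient by $\pm H$ is generated by two involutions with product $R$, and $R^j=\pm I$ exactly when $n'\mid j$. This gives (2).

It remains to see that $-I\in\wD_2^+$. If $n$ is a power of $2$, this follows from Lemma~\ref{signs}. Otherwise $P_1=B_1$, so $-I\in H\subset\wD_2^+$.
\end{proof}

\section{The adelic image}

We call an odd prime $p$ \emph{exceptional} if $n=2p^k$, or if $p=3$ and $n=5\cdot3^k$. Our starting point is the following classical result \cite[Ch.~2, Thm~8.4]{Gor}; see~\cite{Fla} for a recent short proof.

\begin{theorem}[Dickson]
Let $\F=\F_p(t)$ be a finite field, with $p$ odd and $t\ne0$, and let $G=\langle x(t),y(1)\rangle$. Then either $G=\SL_2(\F)$, or else $|\F|=9$, $-I\in G$ and $G/\{\pm I\}\simeq A_5$.
\end{theorem}

\begin{lemma}\label{residual}
Let $\p$ lie above an odd prime $p$, with $\mu\notin\p$. For $\F=\OL/\p$ and $t=\mu$, Dickson's second alternative holds exactly when $p=3$ and $n=5\cdot3^k$.
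\end{lemma}

\begin{proof}
By Lemma~\ref{roots}(2), we may assume that $\F=\F_9$, and must show that this alternative holds exactly when $\theta=\mu^2+1$ vanishes in $\F$. If it vanishes, then by~\eqref{five} the elements $R^2$ and $T$ generate the image of $G$ in $\PSL_2(\F)$, and satisfy $(R^2)^5=T^3=(R^2T)^2=1$ there. These relations define $A_5$, so $G\ne\SL_2(\F)$. Otherwise $\mu=a+i$ with $a=\pm1$ and $i^2=-1$. Then $Ty(a)$ has trace $ai$, and its square has trace $0$. So it has order $4$ in $\PSL_2(\F)$, which rules out $A_5$.
\end{proof}

The next lemma takes us from fields to rings. The ring need not be local.

\begin{lemma}\label{key}
Let $A$ be a finite ring of odd order, generated by a unit $\mu$, and let $G=\langle x(\mu),y(1)\rangle\subset\SL_2(A)$. Suppose that, for some ideal $J$, the map $G\to\SL_2(A/J)$ is onto and its kernel consists of scalar matrices. Then $G=\SL_2(A)$.
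\end{lemma}

\begin{proof}
Two elements of $G$ which agree modulo $J$ differ by a scalar factor. If both have trace $2$, they are therefore equal. We use this twice to show that $x(1)\in G$.

Choose $g\in G$ with $g\equiv x(1/2)\bmod J$. Then $g\,x(\mu)g^{-1}=x(\mu)$. Since $\mu$ is a unit, this forces $g=\smat uv0u$ with $u^2=1$. So $g^2=x(s)$ for some $s\equiv1\bmod J$. Now the elements
$$x(s)y(-1)x(-s)=\mat{1-s}{s^2}{-1}{1+s},\qquad y(1)x(s)y(-1)=\mat{1-s}{s}{-s}{1+s}$$
of $G$ have trace $2$ and agree modulo $J$. Hence $s=1$.

It follows that $G$ contains $w=x(1)y(-1)x(1)$, which conjugates $x(t)$ to $y(-t)$. On the other hand, conjugation by $\smat0\mu10$ interchanges $y(t)$ and $x(\mu t)$. It swaps the two generators, and so preserves $G$. Consequently
$$y(t)\in G\ \Longrightarrow\ x(\mu t)\in G\ \Longrightarrow\ y(\mu t)\in G.$$
Since $y(1)\in G$ and $\mu$ generates $A$, the group $G$ contains every $y(t)$ and every $x(t)$. These generate $\SL_2(A)$, because $A$ is a product of local rings.
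\end{proof}

\begin{lemma}\label{generic}
If $p$ is odd and not exceptional, then $\wD_p^+=\wG_p$.
\end{lemma}

\begin{proof}
Let $A$ be a non-zero finite quotient ring of $\OL_p$, and let $G$ be the image of $\Delta^+$ in $\SL_2(A)$. By Lemma~\ref{roots}(1), $\mu$ is a unit in $A$. We prove that $G=\SL_2(A)$ by induction on $|A|$. When $A$ is a field, this is Dickson's theorem together with Lemma~\ref{residual}.

Otherwise, let $J$ be a minimal non-zero ideal. It is a line over the field $\F=A/\mathrm{Ann}(J)$. By induction, $G$ maps onto $\SL_2(A/J)$ and onto $\SL_2(\F)$. Let $C$ be the kernel of $\SL_2(A)\to\SL_2(A/J)$. If $C\subset G$ we are done, so suppose that $G\cap C\ne C$. There are two cases.
\begin{enumerate}
\item If $J^2=0$, then $C\simeq M^0(\F)$, and $G\cap C$ is trivial by Lemma~\ref{adjoint}.
\item If $J^2\ne0$, then $A=\F\times A/J$, and $G\cap C$ is a proper normal subgroup of $C=\SL_2(\F)$. As $A$ is not local, Lemma~\ref{roots}(3) gives $|\F|>3$. So $G\cap C$ lies in the center of $\SL_2(\F)$.
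\end{enumerate}
In both cases $G\cap C$ consists of scalar matrices over $A$, and Lemma~\ref{key} applies.
\end{proof}

\subsection{The exceptional primes}
If $p$ is exceptional, then by Lemma~\ref{roots} the ring $\OL_p$ is a discrete valuation ring. Let $\p$ be its maximal ideal and $\F$ its residue field.

\begin{lemma}\label{exceptional}
If $p$ is exceptional, then $\wD_p^+$ contains the kernel of $\wG_p\to\SL_2(\F)$.
\end{lemma}

\begin{proof}
Fix a uniformizer $\pi$. For $r\ge1$, let $W_r\subset M^0(\F)$ consist of the reductions of those $X$ for which $I+\pi^rX\in\wD_p^+$. Taking commutators gives $[W_1,W_r]\subset W_{r+1}$. In odd characteristic, $M^0(\F)$ is additively generated by brackets. So by successive approximation it is enough to prove that $W_1=M^0(\F)$, and for this we apply Lemma~\ref{adjoint}.

If $n=2p^k$, take $\pi=\mu$. Then $T=I+\pi e$, so $e\in W_1$. If $p=3$ and $n=5\cdot3^k$, then $\mu$ is a unit and one of $3$ and $\theta$ is a uniformizer. So one of the elements $y(3)$ and $R^5=I+\theta R^2(R-I)$ of $\Delta^+=\Delta$ gives a non-zero element of $W_1$.
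\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
Lemmas~\ref{generic} and~\ref{exceptional} determine $\wD_p^+$ for odd $p$, once we know its image modulo $\p$ in the exceptional cases. That image is $\langle y(1)\rangle$ when $n=2p^k$, and is given by Lemma~\ref{residual} in the other case. We then have $\wD_p=\pm\wD_p^+$ by Lemma~\ref{signs}.

Being closed, $\wD^+$ contains $x(\mu t)$ and $y(t)$ for all $t\in\widehat{\Z}=\prod_p\Z_p$. Take $t$ to be $1$ at $p$ and $0$ elsewhere. We see that $\wD^+$ contains the factor $\wD_p^+$ for every $p$, so $\wD^+=\prod_p\wD_p^+$. By the first paragraph and Theorem~\ref{two}, at most one factor fails to contain $-I$. Hence
$$\wD=\pm\prod_p\wD_p^+=\prod_p\bigl(\pm\wD_p^+\bigr)=\prod_p\wD_p.\qedhere$$
\end{proof}

\section{The invariants $\delta$ and $\kappa$}\label{cusps}

We recall the definitions from~\cite{CM} and \cite[\S6]{Cal}. The set of cusps is $\Delta\infty\cup\Delta0$, and these two orbits are distinct exactly when $n$ is even. The function $\kappa$ is $0$ on $\Delta\infty$ and $1$ on any other cusp. By Theorem~\ref{two}, each $\gamma\in\Delta$ lies in $R^j\langle T\rangle B_1$ for a unique $j\in\Z/n'$, and one sets $\delta(\gamma\infty)=j$. Both functions are governed by the zeros that can occur in the first column of an element of $\wD$.

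\begin{lemma}\label{zero}
Let $\gamma\in\Delta$, and fix a position in the first column. Some element of $\wD_2\cap\gamma B_1$ has a zero in that position if and only if the corresponding entry of $\gamma$ is divisible by $2$.
\end{lemma}

\begin{proof}
Necessity is clear. Write $\gamma=\smat a{\mu b}cd$. If $2\mid c$, then $a$ is a unit in $\OL_2$, and we put $g=y(-c/a)\gamma$. If $2\mid a$, then $\mu$ and $c$ are units in $\OL_2$, and we put $g=x(-a/c)\gamma$. In either case $g\in B_1\gamma=\gamma B_1$ has the required zero. Multiplying $g$ on the right by $\mathrm{diag}(1+2t,(1+2t)^{-1})$ keeps this zero and adds $t$ to $\ell(\gamma^{-1}g)$. So we can arrange that $\ell(\gamma^{-1}g)=0$, and then $g\in\wD_2$ by Theorem~\ref{two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cuspthm}]
The cosets of $\wD_2\cap B_1$ are represented by the matrices $R^j$ and $R^jT$. Both have first column $(a_j,c_j)$, given by~\eqref{powers}.

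For odd $n$ the function $\kappa$ is constant, so let $n$ be even. Then $\kappa$ is not congruence exactly when, for every $N$, some $\gamma\in\Delta$ sends $\infty$ to $0$ in $\PP^1(\OL/N)$. By compactness and Theorem~\ref{odd}, this means that each $\wD_p$ contains a matrix with upper left entry zero. For odd $p$, this holds exactly when $n\ne2p^k$. For $p=2$, Lemma~\ref{zero} shows that it holds exactly when $2\mid a_j$ for some $j$. By Lemma~\ref{roots}(4), this requires $\zeta^{2j-1}=\pm1$, and so $4\nmid n$. Conversely, if $n\equiv2\bmod4$, then $\zeta-1$ is prime to $2$, and $2j-1=n/2$ gives $2\mid a_j$. This proves the first assertion.

Similarly, $\delta$ is not congruence on $\Delta\infty$ exactly when, for every $N$, some $\gamma\in\Delta$ outside $\langle T\rangle B_1$ fixes $\infty$ in $\PP^1(\OL/N)$. By compactness, Theorem~\ref{odd} and Lemma~\ref{zero}, this means that $2\mid c_j$ for some $j$ with $n'\nmid j$. Lemma~\ref{roots}(4) then forces $\zeta^{2j}=-1$, which has a solution exactly when $4\mid n$. For such $j$, the number $c_j$ is a unit times $2/(\zeta^2-1)$. It is divisible by $2$ exactly when $n$ is not a power of $2$. This proves the second assertion.

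For the third we argue as in \cite[\S6.1]{Cal}, using the two facts recorded there about McMullen's extension of $\delta$ to all cusps. It is congruence when $n=2^k$ \cite[Cor.~1.5]{CM}. When $n\equiv2\bmod4$, it is congruence if and only if $\kappa$ is \cite[Thm~3.2]{CM}. In every other case, either there is a single orbit of cusps, or $\delta$ already fails to be congruence on $\Delta\infty$. So the third assertion follows from the first two.
\end{proof}

\end{document}
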